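\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Universal shape of the nuclear dependence coefficient $\alpha(q_T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape that transverse momentum broadening gives to $\alpha(q_T)$ in Drell-Yan and J/$\psi$ production, at all $q_T$ and without assuming a Gaussian spectrum. We prove that, to all orders in soft rescattering, $\alpha(q_T)$ has a single peak for every log-concave distribution of path lengths if and only if $\nabla^2f/f$ has a single peak, where $f$ is the nucleon spectrum. For the standard power-law spectrum, we find the largest ranges in which $\alpha(q_T)$ is suppressed, and rising, for any scattering kernel. For screened Coulomb scattering, under an explicit condition, we show that it crosses its $q_T$-integrated value exactly once.
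\end{abstract}

\maketitle

The exponent that describes hard production on nuclei has been known to vary with transverse momentum for half a century~\cite{Cronin}. For Drell-Yan pairs and J/$\psi$, it is low at $q_T=0$ and climbs over the first few GeV~\cite{Data}. Guo, Qiu and Zhang~\cite{GQZ} took the nucleon and nuclear spectra to be Gaussian, and obtained $\alpha(q_T)=a+b\,q_T^2$ for $q_T\lesssim2.5$~GeV. Soft rescatterings have since been summed into a diffusion in $\vec q_T$~\cite{Diffusion} and combined with Sudakov resummation~\cite{TMD}, and the Coulomb tail and induced radiation have been included~\cite{KTV}. The nuclear ratio is then evaluated model by model~\cite{TMD,KTV,Dipole}. Most recently, a non-monotonic Drell-Yan ratio was obtained by matching separate calculations at small and large $q_T$~\cite{Datta}. Analytically, it is known that double scattering is sensitive to the form of the nucleon spectrum~\cite{WW}, and that in the saturation model a sum rule forces an enhancement, whose peak can be located asymptotically~\cite{CGC}. To our knowledge, none of these works determines how many peaks or crossings broadening can produce. In this letter, we give a necessary and sufficient condition for a single peak, and extend the main consequences to diffuse nuclei and non-Gaussian scattering.

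We begin with Drell-Yan production at a fixed pair mass, and write $s=q_T^2$. Let $f(s)$ and $f_A(s)$ be the nucleon and nuclear spectra, each normalized to unit integral over $s$. The definition $d\sigma^{hA}/ds=A^{\alpha(q_T)}d\sigma^{hN}/ds$ gives
\begin{equation}
\alpha(q_T)=\bar\alpha+\frac{\ln R(s)}{\ln A},\qquad R=\frac{f_A}{f},
\label{alpha}
\end{equation}
where $\bar\alpha$ is the exponent of the integrated cross section. Our physical assumption is that the nucleus adds an independent isotropic kick $\vec k$, not identically zero:
\begin{equation}
f_A(q_T^2)=\int d^2k\,P(\vec k)\,f\big((\vec q_T-\vec k)^2\big).
\label{conv}
\end{equation}
For soft rescattering along a given path, $P$ is the Gaussian $G_t=e^{-k^2/t}/\pi t$, with $t$ proportional to the thickness traversed~\cite{Diffusion}. Averaging over paths,
\begin{equation}
f_A=\int dt\,\phi(t)\,u_t,\qquad u_t=G_t*f.
\label{soft}
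\end{equation}
The profile $\phi$ is a probability distribution on a bounded interval $[0,t_{\max}]$, and its mean $\Delta$ is the nuclear broadening of $\langle q_T^2\rangle$. We have $\partial_tu_t={\cal D}u_t$, with ${\cal D}=\nabla^2/4=s\partial_s^2+\partial_s$. The function that controls the shape of $\alpha(q_T)$ is
\begin{equation}
V(s)=\frac{{\cal D}f}{f}=\frac{sf''+f'}{f},
\label{V}
\end{equation}
which is measurable without a nuclear target.

We call a function {\it single-peaked} if it is nondecreasing up to some point and nonincreasing afterwards. Monotone functions are included, and the property survives pointwise limits. We call $f$ {\it regular} if it is positive and smooth in $\vec q_T$, with each derivative bounded by a constant times $f$. The standard fit~\cite{Kaplan,AN}
\begin{equation}
f(s)\propto(p_0^2+s)^{-m}
\label{Kaplan}
\end{equation}
is regular, and $m=6$ is customary at fixed target energies. A profile is {\it log-concave} if $\ln\phi$ is concave, or if $t$ has one fixed value. We prove three statements below.

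(I) {\it Let $f$ be regular. Then $R$ is single-peaked for every log-concave profile, however large the broadening, if and only if $V$ is single-peaked. In that case $R-1$ changes sign exactly once, from negative to positive. If also $\nabla\ln f\to0$ at large $q_T$, then $R\to1$ and the peak is at finite $q_T$.}

(II) {\it Let}
\begin{equation}
f(s)=\int_0^\infty\frac{dv}{v}\,w(v)\,e^{-s/v},
\label{mix}
\end{equation}
{\it where $w>0$ has a bounded continuous derivative, $w(0^+)=0$, and $h=-w'/w$ is a concave function of $1/v$. Then the single peak and single crossing hold whenever $t\phi(t)$ is log-concave. This covers Eq.~(\ref{Kaplan}) for Drell-Yan production on any nucleus of log-concave density, including Woods-Saxon.}

(III) {\it For Eq.~(\ref{Kaplan}) with $m\ge2$ and any isotropic $P$,}
\begin{equation}
\begin{aligned}
R<1&\quad{\rm for}\quad s\le s_-\equiv p_0^2/m,\\
R'>0&\quad{\rm for}\quad s\le s_+\equiv p_0^2(1+2/m),
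\end{aligned}
\label{window}
\end{equation}
{\it and neither range can be enlarged. For $m\ge4$ and screened Coulomb scattering, summed to all orders in opacity and obeying Eq.~(\ref{cond}) below, $R=1$ at exactly one $s$, which lies between $s_-$ and $s_+$.}

We first relate $V$ to the quadratic law. For regular $f$, let $V_{\max}=\sup V$ and $C=\sup|{\cal D}^2f/f|$. From $\partial_tu_t=G_t*(Vf)$ we get $u_t\le e^{V_{\max}t}f$, and likewise $|\partial_t^2u_t|\le Cu_t$. Taylor's theorem gives, at every $q_T$,
\begin{equation}
|R-1-\Delta\,V|\le\tfrac12\,C\,\langle t^2\rangle\,e^{V_{\max}t_{\max}}.
\label{taylor}
\end{equation}
Here $\Delta\,V$ is the familiar double-scattering term. To this order, $\alpha-\bar\alpha=(\Delta/\ln A)\,V$. A Gaussian spectrum has $V=(s-\langle q_T^2\rangle)/\langle q_T^2\rangle^2$, which is the result of Ref.~\cite{GQZ}.

The Gaussian is an extreme case. For any mixture of the form~(\ref{mix}), with brackets on powers of $v$ denoting averages over $w$, the Cauchy-Schwarz inequality gives
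\begin{equation}
\begin{aligned}
-V(0)&=\frac{\langle v^{-2}\rangle}{\langle v^{-1}\rangle}\ge\frac1{\langle v\rangle}=\frac1{\langle q_T^2\rangle},\\
V'(0)&=2\frac{\langle v^{-3}\rangle}{\langle v^{-1}\rangle}-V(0)^2\ge V(0)^2,
\end{aligned}
\end{equation}
with equality only for a single Gaussian. For Eq.~(\ref{Kaplan}),
\begin{equation}
V(s)=\frac{m\,(ms-p_0^2)}{(p_0^2+s)^2},
\label{VK}
\end{equation}
which vanishes at $s_-$ and has its only peak at $s_+$.

We now prove (I). The condition is necessary because $V$ is the limit of $(u_t/f-1)/t$ as $t\to0$. For sufficiency we need the classical rule of signs~\cite{Karlin} for the kernels
\begin{equation}
\frac1v\,e^{-s/v},\qquad
\frac1t\,e^{-(s+v)/t}I_0\big(2\sqrt{sv}/t\big).
\label{kernels}
\end{equation}
The second is $G_t$ acting on radial functions. The rule says that if a nonzero function of $v$ changes sign $n$ times, its transform has at most $n$ zeros in $s>0$, counted with multiplicity. At large $s$ the transform has the last sign of the function. It follows, as is known, that a single-peaked ratio stays single-peaked when numerator and denominator are both transformed~\cite{Unimodal}. In $R$ only the numerator is transformed, so a further argument is required.

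Suppose that $V$ is single-peaked. It is not constant: ${\cal D}f$ integrates to zero, so a constant $V$ would make $f$ harmonic and hence not integrable. For $g=u_t$ with $t>0$, put $V_g={\cal D}g/g$. Then $(V_g-c)g=G_t*[(V-c)f]$ for any constant $c$.

If $V_g'(s_0)=0$ at some $s_0>0$, choose $c=V_g(s_0)$. The double zero forces the sign pattern $-,+,-$ on $V-c$. The rule of signs then gives $V_g<c$ at every other $s>0$. Thus $V_g$ has at most one stationary point in $s>0$, and that point is its maximum. For $\eta=\pm1$ and any $s_0>0$, we conclude that
\begin{equation}
\eta V_g'(s_0)\ge0\quad\Longrightarrow\quad\eta V_g'\ge0\ \ {\rm on}\ \ \Omega_\eta,
\label{side}
\end{equation}
where $\Omega_+=[0,s_0]$ and $\Omega_-=[s_0,\infty)$.

It suffices to prove that $R$ is single-peaked with $f$ replaced by $u_\epsilon$, and then let $\epsilon\to0$. After this replacement, Eq.~(\ref{side}) holds for all $t\ge0$, and $u_t$ is analytic in $t$ for $t>-\epsilon$. Fix $s_0>0$ and define, at $s=s_0$,
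\begin{equation}
W(t)=u_t'-\frac{f'}{f}\,u_t,\qquad y(t)=\frac{u_t''}{u_t}.
\end{equation}
Note that $W(0)=0$. By Eq.~(\ref{kernels}), $t\,u_t'/u_t\to-1$ as $t\to\infty$, so $W$ is not identically zero. It therefore has finitely many zeros in $[0,t_{\max}]$.

The main step is the following comparison. Let $W(t_0)=0$, and let $\eta$ be the sign of $W$ just after $t_0$. Let $\nu$ be a positive measure on $[t_0,t_2]$, either a point mass at $t_2>t_0$ or a bounded density that is positive just below $t_2$. Suppose that
\begin{equation}
\eta\int_{t\ge t_0+\sigma}\nu(dt)\,W(t-\sigma)\ge0
\label{hyp}
\end{equation}
for all $\sigma\ge0$, with equality at $\sigma=0$. We claim that
\begin{equation}
\int\nu(dt)\,[y(t)-y(t_0)]\,u_t(s_0)<0.
\label{claim}
\end{equation}

To see this, put $g=u_{t_0}$ and $\ell=\ln g$. For $t_0\le\theta\le t_2$ and $\sigma=t_2-\theta$, define
\begin{equation}
J(\theta,s)=\int_{t\ge t_0+\sigma}\nu(dt)\,\frac{u_{t-\sigma}(s)}{g(s)},\qquad\psi=\partial_sJ.
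\end{equation}
The ratio $r=u_t/g$ obeys $\partial_tr=sr''+(1+2s\ell')r'+V_gr$, and $r'=0$ at $t=t_0$. The moving limit therefore does not contribute to $\partial_\theta\psi$, and
\begin{equation}
\begin{aligned}
\partial_\theta\psi={}&s\psi''+2(1+s\ell')\psi'\\
&+(2{\cal D}\ell+V_g)\psi+V_g'J,
\end{aligned}
\label{pde}
\end{equation}
with $\psi=0$ at $\theta=t_0$.

Since $g'/g=f'/f$ at $s_0$, we have $r'(s_0)=W(t)/g(s_0)$. Equation~(\ref{hyp}) thus says that $\eta\psi(\theta,s_0)\ge0$. Differentiating $r'(s_0)$ in $t$ at $t_0$ also gives $\eta V_g'(s_0)\ge0$. By Eq.~(\ref{side}), the source $\eta V_g'J$ is nonnegative on $\Omega_\eta$.

It follows that $\eta\psi\ge0$ on $\Omega_\eta$. Indeed, $g$ inherits the regularity of $f$, so $\psi$ and $2{\cal D}\ell+V_g$ are bounded and $s\ell'=O(\sqrt s)$. For large $K$ and any $\delta>0$, the function $\eta\psi+\delta e^{K\theta}(1+s)$ is a strict supersolution of Eq.~(\ref{pde}) without its source. It is positive initially, at $s_0$, and at large $s$. At a first zero its $\theta$-derivative would be nonpositive, while the terms with $s$-derivatives would be nonnegative, even at $s=0$. This is impossible, and we let $\delta\to0$.

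The source vanishes on no open set. The strong maximum principle then makes $\eta\psi(t_2,s)$ positive inside $\Omega_\eta$. Since $\psi(t_2,s_0)=0$, Hopf's boundary lemma~\cite{PW} says that its derivative into $\Omega_\eta$ at $s_0$ is strictly positive. For either $\eta$ this means $\psi'(t_2,s_0)<0$. The left side of Eq.~(\ref{claim}) equals $g(s_0)\psi'(t_2,s_0)$, and the claim follows.

We apply the comparison twice. First take consecutive zeros $t_0<t_2$ of $W$, and a point mass at $t_2$. Equation~(\ref{claim}) gives $y(t_2)<y(t_0)$. By induction,
\begin{equation}
y(t)<y(0)\quad\text{at every zero $t>0$ of $W$}.
\label{zeros}
\end{equation}
For a fixed $t$, this says that $R'(s_0)=0$ implies $R''(s_0)<0$.

Next let $\phi$ be a log-concave density, and suppose that $R'(s_0)=0$. Then $I(t)=\int_0^t\phi W$ vanishes at both ends of the support of $\phi$. By Rolle's theorem it has finitely many zeros there. They divide the support into intervals $[t_1,t_2]$, inside each of which $I$ has a fixed sign $\eta$.

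For one such interval, let $t_0$ be the largest zero of $W$ in $[0,t_1]$. Then $\eta W>0$ from just after $t_0$ until just after $t_1$. Take for $\nu$ the restriction $\tilde\phi$ of $\phi$ to $[t_1,t_2]$. The integral in Eq.~(\ref{hyp}) becomes
\begin{equation}
\int_{t_0}^{t_1}\tilde\phi(t+\sigma)W(t)\,dt
+\int_{t_1}^{t_2}\frac{\tilde\phi(t+\sigma)}{\phi(t)}\,dI(t).
\label{split}
\end{equation}
The first term is zero or has sign $\eta$. By log-concavity, the ratio in the second term is nonincreasing in $t$. It is therefore a positive superposition of indicator functions of intervals $(t_1,\tau)$. Each contributes $I(\tau)$, and $\eta I(\tau)\ge0$. Both terms vanish at $\sigma=0$, so Eq.~(\ref{claim}) applies.

By Eq.~(\ref{zeros}) we may replace $y(t_0)$ by $y(0)$ in Eq.~(\ref{claim}). Summing over the intervals, we obtain
\begin{equation}
R''(s_0)=\int dt\,\phi(t)\,[y(t)-y(0)]\,\frac{u_t(s_0)}{f(s_0)}<0.
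\end{equation}
Every stationary point of $R$ in $s>0$ is a strict maximum, and $R$ is single-peaked.

To count the crossings, take any disk $B$ in the $\vec q_T$ plane. Restrict Eq.~(\ref{conv}) to initial momenta in $B$ and symmetrize, using $x+1/x\ge2$:
\begin{equation}
\int_Bd^2q\,R\ge\int_Bd^2q\int_Bd^2q'\,P(\vec q-\vec q\,').
\end{equation}
The right side, divided by the area, is independent of the center of $B$ and tends to one for large disks. Hence $\limsup_{s\to\infty}R\ge1$, and a single-peaked $R$ cannot drop below one after its peak. On the other hand, $\int(R-1)f\,ds=0$, and the Fourier transform of Eq.~(\ref{conv}) shows that $R\not\equiv1$. Thus $R-1$ changes sign exactly once. If $\nabla\ln f\to0$, dominated convergence in Eq.~(\ref{conv}) gives $R\to1$. This completes the proof of (I).

Some condition on $\phi$ is indispensable. Take Eq.~(\ref{Kaplan}) and give equal weights to two values $t_1$ and $t_2$. As $t_2\to\infty$, the second contribution vanishes on any bounded range of $s$, so the peak due to $t_1$ survives. But $R(s=t_2)\to\infty$, which makes a second peak.

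A uniform sphere has $\phi\propto1-t^2/t_{\max}^2$, which is log-concave. A diffuse edge makes $\phi$ diverge at $t=0$, and for this we need (II). Since Gaussian variances add, $f_A$ has the form~(\ref{mix}) with weight $w*\phi$. Put $\varrho=(w*\phi)/w$ and $\Psi(t)=t\phi(t)$. Differentiation gives
\begin{equation}
v\,w(v)\,\varrho'(v)=-\int_0^vdz\,\Psi(v-z)\,\frac{w(z)}z\,S(v,z),
\label{rho}
\end{equation}
where $S(v,z)=[h(z)-h(v)]/(z^{-1}-v^{-1})$.

Because $h$ is concave in $1/v$, $S$ is nondecreasing in both arguments. Because $\Psi$ is log-concave, $\Psi(v_2-z)/\Psi(v_1-z)$ is nondecreasing in $z$ for $v_2>v_1$. The normalized weight in Eq.~(\ref{rho}) therefore moves to larger $z$ as $v$ grows, and the average of $S$ is nondecreasing in $v$. Hence $\varrho$ is single-peaked.

Now $(R-c)f$ is the transform of $(\varrho-c)w$ by the first kernel in Eq.~(\ref{kernels}). For every $c$, it follows that $R-c$ changes sign at most twice, and in the order $-,+,-$ if twice. So $R$ is single-peaked, and the single crossing follows as before.

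The hypothesis on $w$ holds for $w\propto v^{-m}e^{-p_0^2/v-\gamma v}$, the generalized hyperbolic family~\cite{BKS}, since $h=\gamma+m/v-p_0^2/v^2$. This family contains Eq.~(\ref{Kaplan}) at $\gamma=0$, and the exponential in transverse mass at $m=-1/2$. It also holds for the double-logarithmic weight $w\propto v^{-1}e^{-c\ln^2(v/v_0)}$, for which $h=[1+2c\ln(v/v_0)]/v$.

It remains to check the geometry. If the nuclear density is log-concave, so is the thickness function $T$, because marginals of log-concave functions are log-concave~\cite{Prekopa}. At each impact parameter, the thickness in front of the annihilation point is uniformly distributed on $[0,T]$, with total weight $T$. In suitable units, $\phi(t)$ is then the area of the region $T>t$.

By the Brunn-Minkowski inequality, $\sqrt\phi$ is concave in $\ln t$ on its support. It is thus the infimum of positive functions $c_1-c_2\ln t$. For each of them,
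\begin{equation}
t^2\frac{d^2}{dt^2}\ln\big[t(c_1-c_2\ln t)^2\big]=-1+2\beta-2\beta^2<0,
\end{equation}
with $\beta=c_2/(c_1-c_2\ln t)$. An infimum of concave functions is concave, so $t\phi$ is log-concave. This proves (II).

For (III), we drop the assumption of Gaussian kicks. Set $p_0=1$ and $\kappa=k^2$. After the azimuthal integration in Eq.~(\ref{conv}), $R$ is the average over $\kappa$ of
\begin{equation}
M=\left(\frac{1+s}{L}\right)^mF(Z),\qquad Z=\frac{4s\kappa}{L^2},
\end{equation}
where $L=1+s+\kappa$ and $F(Z)={}_2F_1(\frac m2,\frac{m+1}2;1;Z)=\sum_nc_nZ^n$. The coefficient of $Z^n$ in $(1-Z)F'$ is
\[
c_n\,\frac{n(m-\frac12)+\frac14m(m+1)}{n+1}.
\]
For $m\ge2$ we have $m-\frac12\le\frac14m(m+1)$, and so $0<F'/F\le m(m+1)/[4(1-Z)]$. Put $D=L^2(1-Z)=(1+s)^2+2\kappa(1-s)+\kappa^2$ and $[x]_+=\max(x,0)$. Then
\begin{align}
\partial_\kappa\ln M&\le\frac mL\left[\frac{(m+1)s\,[1+s-\kappa]_+}{D}-1\right],\label{dk}\\
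\partial_s\ln M&\ge\frac{m\kappa}L\left[\frac1{1+s}-\frac{(m+1)[s-1-\kappa]_+}{D}\right].\label{ds}
\end{align}

Let $\kappa>0$. For $s\le s_-$ we have $(m+1)s\le1+s$ and $D>(1+s)^2$. The right side of Eq.~(\ref{dk}) is negative, so $M<1$. For $s\le s_+$ we have $(m+1)(s-1)\le1+s$. Then $(m+1)(s-1-\kappa)(1+s)$ is at most $(1+s)^2-(m+1)(1+s)\kappa$, which is less than $D$. The right side of Eq.~(\ref{ds}) is positive. Averaging over $\kappa$ proves Eq.~(\ref{window}). Since $M=1+\kappa V+O(\kappa^2)$, Eq.~(\ref{VK}) shows that small kicks violate each statement on any larger range.

For Coulomb scattering we need a lower bound above $s_+$. Restoring $p_0$, put $x=s/(p_0^2+s)$ and $\tau=t/(p_0^2+s)$. The substitution $X=(p_0^2+s)/v$ in Eq.~(\ref{mix}) gives exactly
\begin{equation}
\frac{u_t}f=\int_0^\infty dX\,\frac{X^{m-1}e^{-X}}{\Gamma(m)(1+X\tau)}\exp\frac{xX^2\tau}{1+X\tau}.
\end{equation}
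We apply Jensen's inequality to the logarithm of this average, then to $\ln(1+X\tau)$, and finally to $1/(1+X\tau)$ with weight $X^{m+1}e^{-X}$. The result is
\begin{equation}
\ln\frac{u_t}f\ge\frac{m(m+1)\,x\tau}{1+(m+2)\tau}-\ln(1+m\tau).
\label{lower}
\end{equation}
This bound holds for all $q_T$ and $t$, and is exact to first order in $t$. As $m\to\infty$ at fixed $\langle q_T^2\rangle$, it becomes the unexpanded Gaussian formula of Ref.~\cite{GQZ}.

Let $s\ge s_+$, $z=(m+2)\tau$ and $\omega=z/(1+z)$. Since $x\ge(m+2)/(2m+2)$, the right side of Eq.~(\ref{lower}) is at least $m\omega/2-\ln[1+mz/(m+2)]$. At fixed $z$ this increases with $m$ for $m\ge2$. For $m\ge4$ it is therefore at least $2\omega-\ln(1+2z/3)$.

With $E=e^{-2z/3}$, we have $(1+2z/3)^{-1}\ge E$ and
\begin{equation}
3(1-E)\le\frac{2z}{1+z/3}=\frac{2\omega}{1-2\omega/3}\le e^{2\omega}-1.
\end{equation}
For the last step, expand $e^{2\omega}$ to fourth order and use $\omega/3-\omega^3/9-2\omega^4/9\ge0$. Hence $u_t/f\ge4E-3E^2$. For any distribution of $t$, bounded or not, we obtain
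\begin{equation}
R(s)-1\ge3N(2\zeta)-4N(\zeta),\qquad s\ge s_+ .
\label{dipole}
\end{equation}
Here $N(\zeta)=1-\langle e^{-\zeta t}\rangle$ is the dipole amplitude at size $2\sqrt\zeta$, and
\begin{equation}
\zeta=\frac{2(m+2)}{3(p_0^2+s)}<\zeta_*\equiv\frac{m+1}{3p_0^2}.
\end{equation}

In screened Coulomb scattering~\cite{Moliere}, a path of opacity $\chi$ gives a Poisson number of kicks with mean $\chi$. Each has the distribution $\mu^2dk^2/(k^2+\mu^2)^2$. This is $G_t$ with $t=\mu^2/X_1$, averaged over a unit exponential variable $X_1$. Variances add, so $N(\zeta)$ is the path average of $1-e^{-\chi\Phi(\mu^2\zeta)}$, where
\begin{equation}
\Phi(\xi)=1-\langle e^{-\xi/X_1}\rangle=1-2\sqrt\xi\,K_1(2\sqrt\xi).
\end{equation}
The condition in (III) is that, on every path,
\begin{equation}
\mu^2\zeta_*\le0.1,\qquad\chi\,\Phi(\mu^2\zeta_*)\le\tfrac12.
\label{cond}
\end{equation}

The function $\Phi(\xi)$ is the probability that $\ln X_1+\ln X_2<\ln\xi$, for two independent unit exponentials. Each logarithm has a log-concave density, so $\ln\Phi$ is concave in $\ln\xi$~\cite{Prekopa}, and $\Phi(2\xi)/\Phi(\xi)$ is nonincreasing. The series for $K_1$ gives $\Phi(0.1)<0.234$ and $\Phi(0.2)>0.352$. Thus $\Phi(2\xi)>\frac32\Phi(\xi)$ for $\xi\le0.1$.

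Put $Y=e^{-\chi\Phi(\mu^2\zeta)/2}$. A path with $\chi>0$ contributes to the right side of Eq.~(\ref{dipole}) at least
\begin{equation}
3(1-Y^3)-4(1-Y^2)=(1-Y)(3Y^2-Y-1).
\end{equation}
This is positive, because $Y\ge e^{-1/4}>(1+\sqrt{13})/6$. Hence $R>1$ for all $s\ge s_+$. Together with Eq.~(\ref{window}), this proves (III) for any nuclear geometry.

For the size of these effects, take $m=6$ and the Drell-Yan value $\langle q_T^2\rangle=p_0^2/4=1.8$~GeV$^2$ used in Ref.~\cite{GQZ}. Equation~(\ref{VK}) gives $V(0)=-3/(2\langle q_T^2\rangle)$ and $V'(0)=3/\langle q_T^2\rangle^2$. At first order in $\Delta$, the depletion at $q_T=0$ is then $3/2$ times the Gaussian value, and the initial slope is three times the Gaussian value. For any kernel, $\alpha<\bar\alpha$ up to $q_T=1.09$~GeV, and $\alpha$ rises up to $3.09$~GeV. For weak soft broadening, the crossing and the peak approach these two momenta. Condition~(\ref{cond}) allows $\mu^2\le0.30$~GeV$^2$, and for $\mu^2=0.12$~GeV$^2$ it allows opacities up to 4.

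For the error in Eq.~(\ref{taylor}), we have $V_{\max}=54/(7p_0^2)$ and
\[
p_0^4\,{\cal D}^2f/f=84(1-x)^2(1-16x+36x^2).
\]
Checking the stationary points $x=(5\pm\sqrt7)/12$ gives $C=84/p_0^4$. A uniform sphere has $t_{\max}=8\Delta/3$ and $\langle t^2\rangle=64\Delta^2/45$. With $\Delta=0.125$~GeV$^2$ for tungsten~\cite{GQZ}, the closed form $1+\Delta\,V$ reproduces the all-orders soft result for $R$ to within $0.026$ at every $q_T$.

J/$\psi$ production differs in that the outgoing pair can rescatter and be absorbed. Let $l_1$ and $l_2$ be the path lengths before and after production. Then $t=\hat q_1l_1+\hat q_2l_2$, with $\hat q_2=0$ for a color singlet pair, and we take a survival probability $e^{-l_2/\lambda}$ independent of $q_T$. In a uniform sphere of radius $R_A$, the weight of a path is proportional to
\begin{equation}
(l_1+l_2)\,e^{-l_2/\lambda}\,dl_1\,dl_2,\qquad l_1+l_2\le2R_A .
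\end{equation}
This is log-concave on a triangle. The distribution of $t$ is therefore log-concave~\cite{Prekopa}, whatever the values of $\hat q_1$, $\hat q_2$ and $\lambda$.

Statement (I) thus applies to singlet and to octet production, with any absorption strength. Absorption lowers $\bar\alpha$ and reweights the paths, but cannot create a second peak. Statement (III) also applies, since it allows any weighting of paths. With $m=6$ and $\langle q_T^2\rangle=1.68$~GeV$^2$~\cite{GQZ}, the two ranges in Eq.~(\ref{window}) extend to $q_T=1.05$ and $2.99$~GeV.

All of these results are consequences of Eq.~(\ref{conv}). They do not include $q_T$-dependent shadowing or energy loss~\cite{KTV}, or rescattering terms at $q_T$ of the order of the pair mass that are not of this form. Nor have we counted the peaks above $s_+$ for Coulomb scattering. For soft rescattering, a fit to $f$ need not hold up to the kinematic limit. Changing it by $\delta f$ above some $q_{\max}$ changes $f_A$ at $q_T<q_{\max}$ by at most $\sup|\delta f|\,e^{-(q_{\max}-q_T)^2/t_{\max}}$.

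In summary, the law $\alpha(q_T)=a+b\,q_T^2$ is the Gaussian case of a shape governed at all $q_T$ by the measurable function $\nabla^2f/f$. A single peak in this function is necessary and sufficient for a single peak in $\alpha(q_T)$, to all orders in soft rescattering and for all log-concave path distributions. For the standard power-law spectrum, soft broadening alone therefore gives a depletion, one crossing, one peak and a return to $\bar\alpha$, with no matching between different mechanisms. The depletion and the rise in Eq.~(\ref{window}) hold for every kernel. If the nucleon spectrum has this form, a measured violation of either would identify a nuclear effect other than broadening.

\end{document}
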